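\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,latexsym,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Sharp bounds on the length of $\mathcal D$-modules]{Sharp bounds on the length of some basic $\mathcal D$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a polynomial ring in $n$ variables over a field $k$ and let $f\in R$ have degree $d$. The $\mathcal D$-module $R_f$ is known to have length at most $(d+1)^n$. We prove that in characteristic $p>0$ its length is at most $\binom d0+\dots+\binom dn$, and that equality holds for hyperplanes in general position. More generally, we find the optimal bound for the length of every local cohomology module $H^j_I(R)$ in terms of the degrees of the generators of $I$. We also give a characteristic-free bound which replaces $(d+1)^n$ by $3(d-1)^n$ for $d\geq 3$, and we show that in characteristic 0 the base $d-1$ cannot be lowered.
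\end{abstract}

\maketitle

\section{Introduction.}

Let $k$ be a field, let $R=k[x_1,\dots,x_n]$ with $n\geq 1$, and let $\mathcal D$ be the ring of $k$-linear differential operators on $R$. Length always means length as a left $\mathcal D$-module. For $0\neq f\in R$ the module $R_f$ has finite length. Our aim is to determine how large this length can be.

\begin{theorem}\label{main}
Let $f\in R$ have degree $d\geq 1$.

(a) If $k$ has characteristic $p>0$, then
$$\length R_f\leq \binom d0+\binom d1+\dots+\binom dn\leq 2^d.$$
For algebraically closed $k$, the first inequality is an equality if and only if $f$ is a product of $d$ linear polynomials in general position.

(b) In every characteristic, $\length R_f\leq 1+d\sum_{c=0}^{n-1}(d-1)^c$.
\end{theorem}

General position means that any $c\leq n$ of the polynomials have linearly independent linear parts and no $n+1$ of them have a common zero. The bound in (b) is at most $3(d-1)^n$ when $d\geq 3$.

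Finiteness of the length was proved by Bernstein \cite{Be} in characteristic 0 and by B\o gvad \cite{Bo} in characteristic $p>0$. Lyubeznik \cite{Ly}, building on work of Bavula \cite{Ba}, found a proof that works in all characteristics. From it Katzman, Ma, Smirnov and Zhang \cite[\S 3]{KMSZ} obtained the bound $(d+1)^n$. For an ideal $I$ with generators of degrees $d_1,\dots,d_r$ they bounded the length of $H^j_I(R)$ by the sum of the numbers $(d_{i_1}+\dots+d_{i_j}+1)^n$ over all choices of $j$ generators. These are the best general bounds we know of. More precise results are available for mild singularities in characteristic $p>0$ \cite{Bi,HW,KMSZ} and for hyperplane arrangements in characteristic 0 (see \cite{Oa} and the references there).

We deduce Theorem \ref{main} from results on local cohomology. Fix integers $d_1\geq\dots\geq d_r\geq 1$ and $1\leq j\leq\min(r,n)$, and let $I=(f_1,\dots,f_r)$ with $\deg f_s\leq d_s$. Define integers $a_c$ and $b_c$ by
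$$A(t)=\sum_c a_ct^c=\prod_{s=1}^j\frac{d_st}{1-(d_s-1)t},\qquad
\sum_c b_ct^c=\prod_{s=1}^j\big((1+t)^{d_s}-1\big).$$
Only the $j$ largest degrees enter, so the number of generators plays no role.

\begin{theorem}\label{charp}
Assume that $k$ has characteristic $p>0$. For every $c$, at most $b_c$ composition factors of $H^j_I(R)$ have an associated prime of height $c$. In particular
$$\length H^j_I(R)\leq b_j+\dots+b_n\leq\prod_{s=1}^j(2^{d_s}-1).$$
If $k$ has at least $d_1+\dots+d_j$ elements, there is an ideal $I$ as above whose $H^j_I(R)$ has exactly $b_c$ such factors for every $c\leq n$.
\end{theorem}

Thus in characteristic $p>0$ the length is bounded independently of the number of variables. The theorem also shows that $H^j_I(R)$ has at most $b_c$ associated primes of height $c$, and none of height greater than $d_1+\dots+d_j$. This sharpens the bound $d_1+\dots+d_r$ for these heights due to Y. Zhang \cite{Zh}.

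\begin{theorem}\label{free}
In every characteristic, $\length H^j_I(R)\leq a_j+\dots+a_n$.
\end{theorem}

It is natural to hope that Theorem \ref{charp} holds in characteristic 0 as well. It does not: there Theorem \ref{free} is close to the truth.

\begin{theorem}\label{zero}
Let $k=\mathbb C$.

(a) Fix $d_1\geq\dots\geq d_j$ with $d_1\geq 3$, and let $I$ be generated by $j$ general forms of these degrees. Then
$$\liminf_{n\to\infty}\frac{\length H^j_I(R)}{a_j+\dots+a_n}\geq\frac{d_1-2}{d_1^2}.$$

(b) If $n\geq 4$ is even and $d\geq 3$ is odd, there is an $f$ of degree $d$ with $\length R_f\geq (d-1)^n/\sqrt{2n}$.
\end{theorem}

We do not determine the exact maximum in characteristic 0; see Section \ref{open}.

Several of our tools have antecedents. Proposition \ref{embed} is the filter-regular sequence argument of Nagel and Schenzel \cite{NS}, carried out with attention to degrees. Proposition \ref{exact} is an elementary $\mathcal D$-module counterpart of the exactness of affine direct images for Cartier crystals and perverse $\mathbb F_p$-sheaves \cite{Bau,BBLSZ}. The contraction of degrees in Proposition \ref{dimPhi} is the familiar property of the Cartier operator exploited by Anderson \cite{An}. Wan and Zhang \cite{WZ} bound Betti numbers by specializing from a general complete intersection, and Proposition \ref{special} plays the same role here.

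\section{Preliminaries.}

We write $R_{\leq m}$ for the space of polynomials of degree at most $m$. For $\alpha\in\mathbb N^n$ the operator $D_\alpha\in\mathcal D$ is defined by $h(x+z)=\sum_\alpha D_\alpha(h)z^\alpha$. The same formula, expanded as a power series in $z$, gives the action of $D_\alpha$ on localizations of $R$. The products $x^\beta D_\alpha$ form a $k$-basis of $\mathcal D$. An affine change of coordinates preserves $\mathcal D$ and all degrees.

The elements of a $\mathcal D$-module that are killed by a power of a given ideal form a $\mathcal D$-submodule. Hence a simple $\mathcal D$-module has exactly one associated prime.

The module $H^j_I(R)$ is the $j$-th cohomology of the \v Cech complex on any set of generators of $I$, and its $\mathcal D$-module structure does not depend on that set. For a sequence $g=(g_1,\dots,g_j)$ in $R$ we put
$$T(g)=H^j_{(g_1,\dots,g_j)}(R)=R_{g_1\cdots g_j}\Big/\sum_{s=1}^j{\rm im}\,R_{g_1\cdots\widehat{g_s}\cdots g_j}.$$
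The formation of $T(g)$ commutes with base change, and $T(g)_P=0$ for primes $P$ of height less than $j$.

\begin{proposition}\label{embed}
If $k$ is infinite, there are $g_1,\dots,g_j\in R$ with $\deg g_s\leq d_s$ such that $H^j_I(R)$ is isomorphic to a $\mathcal D$-submodule of $T(g)$.
\end{proposition}

\emph{Proof.} We choose successively $g_s=f_s+\sum_{i>s}\lambda_if_i$, with $\lambda_i\in k$ depending on $s$, outside every minimal prime $P$ of $(g_1,\dots,g_{s-1})$ that does not contain $I$. This is possible: since $I=(g_1,\dots,g_{s-1},f_s,\dots,f_r)$, each such $P$ excludes only a proper affine subspace of the vectors $\lambda$. Clearly $\deg g_s\leq d_s$.

By induction on $s$, every minimal prime of $(g_1,\dots,g_s)$ that does not contain $I$ has height $s$. So at a prime not containing $I$, the ideal $(g)$ is either the unit ideal or has grade $j$. Therefore $H^i_{(g)}(R)$ is supported in $V(I)$ for $i<j$.

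Let $C$ be the \v Cech complex on the generators $g_1,\dots,g_j,f_{j+1},\dots,f_r$ of $I$. It maps onto the \v Cech complex $C(g)$ on $g$; let $C'$ be the kernel. The complex $C'$ has a finite filtration whose quotients are the localizations of $C(g)$ at $f_S=\prod_{i\in S}f_i$, shifted $|S|$ places to the right, for $\emptyset\neq S\subset\{j+1,\dots,r\}$. The $j$-th cohomology of such a quotient is $H^{j-|S|}_{(g)}(R)_{f_S}=0$. Hence $H^j(C')=0$, and the $\mathcal D$-linear map $H^j(C)\to T(g)$ is injective. \qed

\medskip

The sequence $g$ need not be regular. We get around this by deforming it.

\begin{definition}
A sequence $g_1,\dots,g_j$ with $\deg g_s\leq d_s$ is regular at infinity if the homogeneous components of the $g_s$ of degrees $d_s$ form a regular sequence.
\end{definition}

In this case the homogenizations of the $g_s$ form a regular sequence in $R[x_0]$. Consequently
\begin{equation}\label{hilb}
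\dim_k\Big(R_{\leq m}\Big/\sum_sg_sR_{\leq m-d_s}\Big)=\varphi(m),\quad\text{where}\quad
\sum_m\varphi(m)t^m=\frac{\prod_{s=1}^j(1-t^{d_s})}{(1-t)^{n+1}}.
\end{equation}

Now let $g_1,\dots,g_j$ be arbitrary with $\deg g_s\leq d_s$. Let $y$ be a new variable, let $K$ be the algebraic closure of $k(y)$, and put
\begin{equation}\label{deform}
G_s=g_s+yx_s^{d_s},\qquad N=H^j_{(G_1,\dots,G_j)}(R[y]).
\end{equation}
Then $N/yN=T(g)$, while $K\otimes_{k[y]}N$ is the module $T(G)$ over $K[x_1,\dots,x_n]$. The sequence $G$ is regular at infinity over $K$. Indeed, set $x_{j+1}=\dots=x_n=0$ in the components of degrees $d_s$. The resultant of the $j$ forms so obtained is a polynomial in $y$ whose leading coefficient is the resultant of $x_1^{d_1},\dots,x_j^{d_j}$, so it is non-zero.

The differential operators of $k[y]$ act on $N$ and commute with $\mathcal D$. This allows us to compare the two fibers.

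\begin{proposition}\label{special}
Let $V$ be a module over the ring of $k$-linear differential operators of $k[y]$. If $v_1,\dots,v_m\in V$ are linearly independent over $k$ in $V/yV$, then they are linearly independent over $K$ in $K\otimes_{k[y]}V$.
\end{proposition}

\emph{Proof.} Otherwise there is a non-trivial relation among the $v_i$ with coefficients in $k[y]$. Write it as $y^ev=0$, where $v=\sum_i\mu_i(y)v_i$ and some $\mu_i(0)\neq 0$. Let $\partial_t$ be the $t$-th divided power of $\partial/\partial y$. The Leibniz rule gives
$$0=\partial_e(y^ev)=v+\sum_{t=0}^{e-1}\binom et y^{e-t}\partial_{e-t}v.$$
Hence $v\in yV$, which contradicts the independence of the $v_i$ in $V/yV$. \qed

\section{Proof of Theorem \ref{charp}}

In this section $k$ has characteristic $p>0$ and $q$ denotes a power of $p$. For a $\mathcal D$-module $M$ we define $k$-vector spaces
$$M^+=\sum_{\alpha\neq 0}D_\alpha M,\qquad\Phi(M)=M/M^+.$$
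We will count composition factors by means of $\dim_k\Phi$. Let
$$E_q=(x_1\cdots x_n)^{q-1}D_{(q-1,\dots,q-1)}\in\mathcal D,$$
and write $\alpha<q$ if all $\alpha_i<q$. The operators $D_\alpha$ with $\alpha<q$ are linear over $k[x_1^q,\dots,x_n^q]$, and $R$ is free over this ring on the monomials $x^\beta$ with $\beta<q$. The operator $E_q$ fixes $(x_1\cdots x_n)^{q-1}$ and kills the other members of this basis.

\begin{proposition}\label{exact}
(i) For $m\in M$ we have $m-E_qm\in M^+$.

(ii) The functor $\Phi$ is exact.

(iii) If $M$ has a non-zero element killed by a $k$-rational maximal ideal, then $\Phi(M)\neq 0$.
\end{proposition}

\emph{Proof.} We claim that the following identities hold in $\mathcal D$:
\begin{equation}\label{ident}
E_qD_\alpha=0\quad(0\neq\alpha<q),\qquad\qquad
1=\sum_{\alpha<q}(-1)^{|\alpha|}D_\alpha E_qx^\alpha.
\end{equation}
It suffices to test them on the monomials $x^\beta$ with $\beta<q$. The first is then clear. In the second, $E_q(x^{\alpha+\beta})$ vanishes unless $\alpha_i+\beta_i=q-1$ for all $i$. The one remaining term equals $x^\beta$, because $\binom{q-1}{t}\equiv(-1)^t\pmod p$.

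The second identity gives (i). By (i) and the first identity, $m\in M^+$ if and only if $E_qm=0$ for all large $q$. This condition does not refer to the ambient module, so $L\cap M^+=L^+$ for every submodule $L\subset M$. Since $\Phi$ is obviously right exact, (ii) follows.

Translations do not change the $D_\alpha$, so in (iii) we may assume that $0\neq m\in M$ is killed by $x_1,\dots,x_n$. The second identity then gives $E_qm=m$ for all $q$. Hence $m\notin M^+$. \qed

\medskip

The main estimate is the following.

\begin{proposition}\label{dimPhi}
Let $k$ be algebraically closed, let $j\leq n$, and let $g_1,\dots,g_j\in R$ satisfy $\deg g_s\leq d_s$. Then $\dim_k\Phi(T(g))\leq b_n$.
\end{proposition}

\emph{Proof.} Assume first that $g$ is regular at infinity. Put $F=g_1\cdots g_j$ and $d=d_1+\dots+d_j$. Consider the map
$$\psi_q:R_{\leq d-n}\to\Phi(T(g)),\qquad w\mapsto\text{the class of }\frac{(x_1\cdots x_n)^{q-1}w^q}{F^q}.$$
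It is additive and $\psi_q(\lambda w)=\lambda^q\psi_q(w)$ for $\lambda\in k$. It kills the multiples of each $g_s$. By (\ref{hilb}) its image is therefore a $k$-subspace of dimension at most $\varphi(d-n)$. Since $\dim_kR_{\leq m-n}=\binom mn$ for all $m\geq 0$,
$$\varphi(d-n)=\sum_{S\subset\{1,\dots,j\}}(-1)^{|S|}\binom{d-\sum_{s\in S}d_s}{n}=b_n.$$

Take any fraction $h/F^a$ with $0\neq h\in R$, and let $q>\max(a,\deg h+n)$. The operator $E_q$ commutes with $F^q$, and $k$ is perfect, so
$$E_q\Big(\frac h{F^a}\Big)=\frac{E_q(hF^{q-a})}{F^q}=\frac{(x_1\cdots x_n)^{q-1}w^q}{F^q}$$
for some $w\in R$. As $E_q$ does not raise the degree of a polynomial, either $w=0$ or
$$n(q-1)+q\deg w\leq\deg h+(q-a)d.$$
This forces $\deg w\leq d-n$. By \ref{exact}(i) the class of $h/F^a$ lies in the image of $\psi_q$. Thus every finite subset of $\Phi(T(g))$ lies in a subspace of dimension at most $b_n$, which proves the claim in this case.

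For arbitrary $g$, take $N$ as in (\ref{deform}) and let $V=N/\sum_{\alpha\neq 0}D_\alpha N$, where the $D_\alpha$ act on the variables $x_1,\dots,x_n$. The differential operators of $k[y]$ act on $V$. We have $V/yV=\Phi(T(g))$ and $K\otimes_{k[y]}V=\Phi(T(G))$. The last space has dimension at most $b_n$ over $K$ by the first case. Now apply \ref{special}. \qed

\begin{corollary}\label{count}
Let $0=M^0\subset M^1\subset\dots\subset M^\ell=H^j_I(R)$ be any chain of $\mathcal D$-submodules. For each $c$, at most $b_c$ of the quotients $M^\nu/M^{\nu-1}$ have an associated prime of height $c$.
\end{corollary}

\emph{Proof.} Extending $k$ to its algebraic closure preserves the property of having an associated prime of height $c$. So we may assume that $k$ is algebraically closed and, by \ref{embed}, that the chain lies in some $T(g)$ with $\deg g_s\leq d_s$. If $c<j$, the support of $T(g)$ contains no prime of height $c$. Assume $j\leq c\leq n$.

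Let $L_1,\dots,L_m$ be the quotients in question, and let $P_i$ be an associated prime of $L_i$ of height $c$. Apply Noether normalization to $\bigcap_iP_i$. After a linear change of coordinates, every $R/P_i$ is a finite extension of $B=k[x_{c+1},\dots,x_n]$.

Let $k'$ be the algebraic closure of the fraction field of $B$, and let $R'=k'\otimes_BR=k'[x_1,\dots,x_c]$. The operators $D_\alpha$ that involve only $x_1,\dots,x_c$ are $B$-linear. Hence $k'\otimes_B-$ is an exact functor from $\mathcal D$-modules to modules over the ring of $k'$-linear differential operators of $R'$. It takes $T(g)$ to $T(g')$, where $g'_s$ is $g_s$ regarded as an element of $R'$. Note that $\deg g'_s\leq d_s$.

The module $k'\otimes_BL_i$ contains $k'\otimes_BR/P_i$, which is non-zero and finite-dimensional over $k'$. So it contains a non-zero element killed by a maximal ideal of $R'$. We apply \ref{exact} and \ref{dimPhi} over $R'$, that is, with $c$ in place of $n$, and get
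$$m\leq\sum_{i=1}^m\dim_{k'}\Phi(k'\otimes_BL_i)\leq\dim_{k'}\Phi(T(g'))\leq b_c.\qed$$

\medskip

Every non-zero $R$-module has an associated prime. So \ref{count} bounds the length of every strict chain by $b_j+\dots+b_n$, and the upper bounds of Theorem \ref{charp} follow. It remains to show that they are attained.

\begin{proposition}\label{sharp}
Let $l_1,\dots,l_d$ be linear polynomials in general position, where $d=d_1+\dots+d_j$. Divide $\{1,\dots,d\}$ into blocks $B_1,\dots,B_j$ of sizes $d_1,\dots,d_j$, and put $f_s=\prod_{a\in B_s}l_a$. For every $c\leq n$, the module $T(f_1,\dots,f_j)$ has exactly $b_c$ composition factors with an associated prime of height $c$.
\end{proposition}

\emph{Proof.} There are $b_c$ subsets $S\subset\{1,\dots,d\}$ of size $c$ that meet every block. For such an $S$, the ideal $P=(l_a:a\in S)$ is a prime of height $c$ which contains no $l_a$ with $a\notin S$. In particular $P$ determines $S$. By \ref{count} it is enough to find a composition factor with associated prime $P$.

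Put $l_S=\prod_{a\in S}l_a$ and $F=f_1\cdots f_j$. Then $(R_F)_P=(R_{l_S})_P$. Moreover $(R_{F/f_s})_P\subset(R_{l_S/l_a})_P$ for any $a\in S\cap B_s$. Hence $T(f_1,\dots,f_j)_P$ maps onto $H^c_P(R)_P$, compatibly with $\mathcal D$. The target is non-zero and $P$ is its only associated prime. The image of $T(f_1,\dots,f_j)$ in it is non-zero and has finite length. Any simple submodule of this image is the required factor. \qed

\medskip

If $k$ has at least $d$ elements, the polynomials $x_1+\lambda x_2+\dots+\lambda^{n-1}x_n+\lambda^n$, for $d$ distinct values of $\lambda\in k$, are in general position. Take $f_1,\dots,f_j$ as in \ref{sharp} and $f_s=0$ for $s>j$. This completes the proof of Theorem \ref{charp}. \qed

\section{Proof of Theorem \ref{free}}

Now the characteristic is arbitrary. A \emph{$k$-filtration} on a $\mathcal D$-module $M$ is a chain of subspaces $M_0\subset M_1\subset\dots$ with union $M$ such that $x^\beta D_\alpha M_i\subset M_{i+|\alpha|+|\beta|}$. We use the following result \cite[Theorem 3.5]{Ly}, in the asymptotic form recorded in \cite[\S 3]{KMSZ}.

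\begin{theorem}\label{lyu}
If $M$ has a $k$-filtration with $\dim_kM_i\leq Ci^n$ for all large $i$, then $\length M\leq n!\,C$.
\end{theorem}

Our gain over \cite{KMSZ} comes from a smaller filtration. It takes into account that differentiation lowers the degree of a rational function. Let $g_1,\dots,g_j$ be non-zero with $\deg g_s\leq d_s$. For $u\in\mathbb N^j$ put
$$g^{u+1}=\prod_sg_s^{u_s+1},\qquad m(i,u)=i+\sum_su_s(d_s-2).$$
Let $T_i(g)\subset T(g)$ be the span of the classes of the fractions $h/g^{u+1}$ with $|u|\leq i$ and $\deg h\leq m(i,u)$.

\begin{proposition}\label{filt}
The spaces $T_i(g)$ form a $k$-filtration on $T(g)$.
\end{proposition}

\emph{Proof.} Clearly they increase, their union is $T(g)$, and multiplication by a variable takes $T_i(g)$ into $T_{i+1}(g)$. We must show that $D_\alpha T_i(g)\subset T_{i+|\alpha|}(g)$.

Write $g_s(x+z)=g_s(x)+\epsilon_s$. The polynomial $\epsilon_s$ lies in the ideal $(z_1,\dots,z_n)$ and has total degree at most $d_s$ in $x$ and $z$. By the binomial series, $D_\alpha(h/g^{u+1})$ is a linear combination of fractions $h_v/g^{u+v+1}$ with $v\in\mathbb N^j$, where $h_v$ is the coefficient of $z^\alpha$ in $h(x+z)\prod_s\epsilon_s^{v_s}$. If $h_v\neq 0$, then $|v|\leq|\alpha|$. So if $|u|\leq i$ and $\deg h\leq m(i,u)$, then $|u+v|\leq i+|\alpha|$ and
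\begin{align*}
\deg h_v&\leq m(i,u)+\sum_sv_sd_s-|\alpha|\\
&=m(i+|\alpha|,u+v)+2|v|-2|\alpha|\ \leq\ m(i+|\alpha|,u+v).\qed
\end{align*}

\begin{proposition}\label{growth}
$\dim_kT_i(g)\leq(a_j+\dots+a_n)\,i^n/n!+O(i^{n-1})$.
\end{proposition}

\emph{Proof.} Choose a basis of $T_i(g)$ consisting of classes of fractions $x^\beta/g^{u+1}$ with $|u|\leq i$ and $|\beta|\leq m(i,u)$. Apply \ref{special} to the elements $x^\beta/G^{u+1}$ of the module $N$ of (\ref{deform}). This gives $\dim_kT_i(g)\leq\dim_KT_i(G)$. So we may assume that $g$ is regular at infinity.

Let $|u|\leq i$ and $\deg h\leq m(i,u)-d_s$. If $u_s=0$, the class of $g_sh/g^{u+1}$ is zero. If $u_s>0$, this fraction equals $h/g^{u'+1}$, where $u'$ is obtained from $u$ by lowering $u_s$ by one, and $\deg h\leq m(i,u')$. Going through the $u$ in order of increasing $|u|$ and using (\ref{hilb}), we conclude that
$$\dim_kT_i(g)\leq\sum_{|u|\leq i}\varphi(m(i,u)).$$

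Put $e=n-j$. The series in (\ref{hilb}) equals $\prod_s(1+t+\dots+t^{d_s-1})/(1-t)^{e+1}$, so $\varphi(m)\leq d_1\cdots d_j\binom{m+e}e$ for $m\geq 0$. Set $u_0=i-|u|$, $w_0=1$ and $w_s=d_s-1$ for $s\geq 1$. Then $m(i,u)=\sum_{s=0}^jw_su_s\geq 0$. Comparing the terms of degree $e$ in $u_0,\dots,u_j$, we find
$$\binom{m(i,u)+e}e=\sum_{\gamma_0+\dots+\gamma_j=e}w^\gamma\prod_{s=0}^j\binom{u_s}{\gamma_s}+O(i^{e-1}),$$
where $w^\gamma=\prod_{s=0}^jw_s^{\gamma_s}$. There are $O(i^j)$ vectors $u$, and the sum of $\prod_s\binom{u_s}{\gamma_s}$ over all of them is $\binom{i+j}{e+j}$. Therefore
$$\dim_kT_i(g)\leq d_1\cdots d_j\Big(\sum_{|\gamma|=e}w^\gamma\Big)\frac{i^n}{n!}+O(i^{n-1}).$$
The number $d_1\cdots d_j\sum_\gamma w^\gamma$ is the coefficient of $t^n$ in $A(t)/(1-t)$, which is $a_j+\dots+a_n$. \qed

\medskip

Extending $k$ cannot lower the length, so we may assume that $k$ is infinite. Embed $H^j_I(R)$ in $T(g)$ by \ref{embed}. If some $g_s$ is zero, then $T(g)=0$. Otherwise \ref{lyu}, \ref{filt} and \ref{growth} give $\length T(g)\leq a_j+\dots+a_n+\varepsilon$ for every $\varepsilon>0$. Theorem \ref{free} follows. \qed

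\section{Proofs of Theorems \ref{main} and \ref{zero}}

\emph{Proof of Theorem \ref{main}.} The $\mathcal D$-module $R$ is simple and $R_f/R=H^1_{(f)}(R)$. For $j=1$ and $c\geq 1$ we have $b_c=\binom dc$ and $a_c=d(d-1)^{c-1}$. So the inequalities are special cases of Theorems \ref{charp} and \ref{free}. By \ref{sharp}, equality holds in (a) for linear polynomials in general position.

Conversely, let $k$ be algebraically closed of characteristic $p$ and assume that equality holds. By Theorem \ref{charp}, exactly $d$ composition factors of $R_f/R$ have an associated prime of height one. Such a prime is generated by an irreducible factor $h$ of $f$.

We claim that each $h$ accounts for at most one composition factor. Since $h$ is not a $p$-th power, some $\partial h/\partial x_i$ is non-zero, and hence prime to $h$. Then the $t$-th divided derivative of $1/h$ with respect to $x_i$ has a pole of order exactly $t+1$ along $h$. Every non-zero $R_{(h)}$-submodule of $(R_f/R)_{(h)}$ contains the class of $1/h$. If it is stable under $\mathcal D$, it is therefore the whole module. This proves the claim. It follows that $f=l_1\cdots l_d$ with all $l_a$ of degree one.

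List the subsets $S\subset\{1,\dots,d\}$ in any order of non-decreasing size, and filter $R_f$ by the partial sums of the modules $R_{l_S}$, where $l_S=\prod_{a\in S}l_a$. The quotient $Q_S$ corresponding to $S$ is an image of $H^{|S|}_{(l_a:a\in S)}(R)$. If the linear parts of the $l_a$, $a\in S$, are independent, this module is isomorphic to $H^{|S|}_{(x_1,\dots,x_{|S|})}(R)$ in suitable coordinates. It is then simple and generated by the class of $1/l_S$. If they are dependent, the module is zero, because the ideal is the unit ideal or has fewer than $|S|$ generators.

Equality therefore forces $Q_S\neq 0$ whenever $|S|\leq n$, for every ordering of this kind. In particular any $c\leq n$ of the linear parts are independent. Suppose that $n+1$ of the polynomials, say $l_1,\dots,l_{n+1}$, have a common zero. Then $l_{n+1}=\sum_{a\leq n}\lambda_al_a$ with $\lambda_a\in k$, so
$$\frac1{l_1\cdots l_n}=\sum_{a=1}^n\frac{\lambda_a}{l_1\cdots\widehat{l_a}\cdots l_{n+1}}.$$
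If we list $S=\{1,\dots,n\}$ last among the sets of size $n$, we get $Q_S=0$, a contradiction. \qed

\medskip

For Theorem \ref{zero} we recall a standard consequence of the Riemann--Hilbert correspondence \cite[Chapters 7 and 8]{HTT}.

\begin{proposition}\label{links}
Let $k=\mathbb C$, and let $I=(f_1,\dots,f_j)$ define a variety $V$ of dimension $m=n-j\geq 2$ with finitely many singular points $v$. Let $\Sigma_v$ be the link of $V$ at $v$. Then
$$\length H^j_I(R)\geq 1+\sum_v\dim H^{m-1}(\Sigma_v,\mathbb C).$$
\end{proposition}

\emph{Proof.} The module $H^j_I(R)$ is regular holonomic and is the only non-zero local cohomology module of $R$ with support in $I$. The solution functor takes it to the perverse sheaf $\mathbb C_V[m]$, which has the same length. This sheaf maps onto the intersection complex $IC_V$, with kernel supported at the points $v$. Since $m\geq 2$, the long exact sequence of stalks identifies the kernel at $v$ with $\mathcal H^{-1}(IC_V)_v=H^{m-1}(\Sigma_v,\mathbb C)$. \qed

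\medskip

\emph{Proof of Theorem \ref{zero}.} (a) Let $n\geq j+2$. The variety $V$ is the cone over a smooth complete intersection $X\subset\mathbb P^{n-1}$ of dimension $m-1$, and the link at the vertex is a circle bundle over $X$. By the Lefschetz theorem, all Betti numbers of $X$ other than the middle one are at most 1. So the Gysin sequence gives
\begin{equation}\label{gysin}
\dim H^{m-1}(\Sigma_0,\mathbb C)\geq\dim H^{m-1}(X,\mathbb C)-1.
\end{equation}
Together with \ref{links} this yields $\length H^j_I(R)\geq(-1)^{m-1}\chi(X)-n$.

The Euler characteristic $\chi(X)$ is the coefficient of $h^{n-1}$ in the series $(1+h)^n\prod_sd_sh/(1+d_sh)$. Write this coefficient as a residue and substitute $h=-t/(1+t)$. One finds that $(-1)^{m-1}\chi(X)$ is the coefficient of $t^n$ in $tA(t)/(1+t)^2$. On the other hand, $a_j+\dots+a_n$ is the coefficient of $t^n$ in $A(t)/(1-t)$.

Both rational functions have a unique pole of smallest modulus, at $t_0=1/(d_1-1)<1$, and the orders of these poles agree. So their coefficients grow exponentially, and the ratio of the coefficients tends to
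$$\frac{t_0(1-t_0)}{(1+t_0)^2}=\frac{d_1-2}{d_1^2}.$$

(b) We use a construction due to Chmutov (cf.\ \cite{Ch}). Let $\tau$ be the Chebyshev polynomial of degree $d$. It has $d-1$ non-degenerate critical points. Since $d$ is odd, $\tau$ takes the value $1$ at half of them and $-1$ at the others. The singular points of the hypersurface defined by $f=\tau(x_1)+\dots+\tau(x_n)$ are therefore nodes, and their number is
$$\binom n{n/2}\Big(\frac{d-1}2\Big)^n\geq\frac{(d-1)^n}{\sqrt{2n}}.$$
A node is analytically the cone over a smooth quadric of dimension $n-2$. This dimension is even, so the middle Betti number of the quadric is 2. By (\ref{gysin}), each node contributes at least 1 in \ref{links}. \qed

\section{Some open problems}\label{open}

1. What is the maximal length of $R_f$ for $f$ of degree $d$ over $\mathbb C$? For $n$ and $d$ as in Theorem \ref{zero}(b), it lies between $(d-1)^n/\sqrt{2n}$ and $3(d-1)^n$. For fixed $d\geq 3$ and large $n$, Theorem \ref{zero}(a) places it within a factor of order $d$ of the upper bound. Is its order of magnitude $(d-1)^n/\min(d,\sqrt n)$? An exact answer may be hard to find: for even $n\geq 4$, every upper bound also bounds the number of nodes on a nodal hypersurface of degree $d$.

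\medskip

2. In characteristic $p>0$, what are the optimal bounds for the number of associated primes and for the Bass numbers of $H^j_I(R)$ in terms of the degrees $d_s$? The ideals of \ref{sharp} are complete intersections, so they do not show that the bound $b_c$ for the number of associated primes of height $c>j$ is attained.

\medskip

3. Lyubeznik \cite{Ly} asked for a characteristic-free proof that localizations of $k[[x_1,\dots,x_n]]$ at one element have finite length. Our arguments depend on the degree of $f$ and do not settle this problem.

\end{document}
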